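\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Sharp Eigenvalue Bounds for the\\ Weighted Supermembrane Toy Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The supersymmetric $x^2y^2$ Hamiltonian with the added potential
$-\lambda(1+x^2+y^2)^{-\alpha/2}$, $\lambda>0$, $\alpha>2$, is shown to have between $2$ and
$2+C\lambda/(\alpha-2)$ negative eigenvalues, with an absolute constant $C$.
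For large $\lambda$ their number has a three-term expansion with remainder
$O(\sqrt\lambda)$, which is $o(\sqrt\lambda)$ if and only if $\alpha\ne4$.
At $\alpha=2$ the number is finite exactly for $\lambda\le1/4$.
The weighted model has precisely two zero-energy states for every $\alpha>1$.
\end{abstract}

\section{Introduction}

The supermembrane toy model $H$ shares with the supersymmetric matrix models
a set of potential valleys which bring the continuous spectrum down to zero
energy \cite{dWLN}. Lundholm \cite{Lundholm} proposed to remove this continuum by
passing to a Hilbert space with the weight $\rho=(1+x^2+y^2)^{-\alpha/2}$.
He proved that the spectrum becomes discrete for $\alpha>2$, by bounding the
number of negative eigenvalues of $H_\lambda=H-\lambda\rho$ as
\begin{equation}\label{old}
	N(H_\lambda)\le C(\alpha)+\frac{C}{(\alpha-2)^3}\,\lambda^{\frac32-\epsilon(\alpha)}
\end{equation}
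with a small $\epsilon(\alpha)>0$. We know of no later improvement of \eqref{old}.

Here we replace \eqref{old} by
$$
	2\le N(H_\lambda)\le 2+\frac{C\lambda}{\alpha-2}\qquad(\lambda>0,\ \alpha>2),
$$
in which the additive constant and the powers of $\lambda$ and of $\alpha-2$ are all
optimal. We also find the asymptotics of $N(H_\lambda)$ with a sharp remainder,
settle the borderline case $\alpha=2$, and determine the kernel of the weighted Hamiltonian.
Among earlier results on the unweighted model, the closest are the formal zero-energy
solution along a single valley in \cite[Appendix 2]{FGHHY} and the absence of
square-integrable zero modes \cite{GHH}. The eigenvalue asymptotics of the bosonic
operator $-\Delta+x^2y^2$ are due to Simon \cite{Simon}.
The matrix models themselves are not treated here.

Section 2 reduces each valley to a free particle on a half-line.
Section 3 contains the case $\alpha\le2$ and the zero-energy states.
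The main result, Theorem \ref{thm_main}, is stated in Section 4, where its asymptotic part
is proved with the help of the local Weyl law of Ivrii and Sobolev.
Its first part follows from a Cwikel-Lieb-Rozenblum (CLR) bound for
general radial weights, which we derive in Section 5.

\section{The model and its valleys}

On $\cH=L^2(\R^2)\otimes\C^2$ let
$$
	H=-\Delta+x^2y^2+x\gamma_1-y\gamma_2=Q^2,\qquad
	Q=-i(\gamma_1\partial_x+\gamma_2\partial_y)+xy\gamma_3 .
$$
We represent the Pauli matrices so that $\gamma_3=-i\gamma_1\gamma_2$ and
$$
	\gamma_1=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
	\gamma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
	iQ=\begin{pmatrix}-\partial_x&\partial_y-xy\\ \partial_y+xy&\partial_x\end{pmatrix}.
$$
The unitaries which send $\Psi$ to $\gamma_1\Psi(x,-y)$, $\gamma_2\Psi(-x,y)$ and
$2^{-1/2}(\gamma_1-\gamma_2)\Psi(y,x)$ commute or anticommute with $Q$ (cp.\ \cite{GHH}).
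They permute the four valleys along the half-axes.

Let $(r,\theta)$ be polar coordinates, $\jr=(1+r^2)^{1/2}$, and $\rho=\jr^{-\alpha}$ with $\alpha\ge0$.
The weighted Hamiltonian $\tilde H$ is the operator in
$\cH_w=L^2(\R^2,\rho\,dxdy)\otimes\C^2$ associated with the closure of the form
$q[\Psi]=\|Q\Psi\|^2$ on $C_0^\infty$.
We write $N(A)$ for the maximal dimension of a subspace of $C_0^\infty$ on which the form of
$A$ is negative, and $N_\Omega(A)$ if the supports are confined to $\Omega$.
Thus $N(H_\lambda)$ is the rank of the spectral projection of $\tilde H$ on $[0,\lambda)$.

We fix an even cut-off $g\in C_0^\infty((-2,2);[0,1])$ with $g=1$ on $[-1,1]$.
Partitions of unity $\sum\chi_j^2=1$ are used through the IMS formula
$q[\Psi]=\sum q[\chi_j\Psi]-\int\sum|\nabla\chi_j|^2|\Psi|^2$.
Finally, $\nu(a,w)$ denotes the number of negative eigenvalues of $-\partial_x^2-w$ on
$(a,\infty)$ with a Dirichlet condition. The bounds of Bargmann and Calogero
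\cite[Theorem XIII.9]{RS} read
$$
	\nu(a,w)\le\int_a^\infty(x-a)w_+\,dx,\qquad
	\nu(a,w)\le\frac2\pi\int_a^\infty\sqrt w\,dx,
$$
the second one for non-increasing $w\ge0$.

Consider the valley $x\to+\infty$. Write $H=-\partial_x^2+T_x$, with $T_x$ acting in
$L^2(\R,dy)\otimes\C^2$, whose norm we denote by $\|\cdot\|_y$. Put
$$
	\phi_x(y)=(x/\pi)^{\frac14}e^{-\frac12xy^2},\qquad
	\varphi^0_x=\Big(\phi_x,\ \frac{y}{4x}\phi_x\Big).
$$
This is the beginning of a formal solution of the kind considered in \cite{FGHHY}. Direct computation gives
\begin{gather*}
	T_x\varphi^0_x=\Big(-\frac{y^2}{4x}\phi_x,\ 0\Big),\qquad
	iQ\varphi^0=\Big(0,\ \partial_x\frac{y\phi_x}{4x}\Big),\\
	\|\varphi_x^0\|_y^2=1+\frac1{32x^3},\qquad
	\|\partial_x\phi_x\|_y^2=\frac1{8x^2}=-\langle\varphi_x^0,T_x\varphi_x^0\rangle_y .
\end{gather*}
Let $\varphi_x$ be $g(4y/x)\varphi_x^0$, normalized in $\|\cdot\|_y$. It is real and supported in
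$|y|\le x/2$. The cut-off causes only exponentially small errors, so, with primes for $\partial_x$,
\begin{equation}\label{profile}
\begin{gathered}
	\|\varphi'\|_y=O(x^{-1}),\qquad \|\varphi''\|_y+\|T_x\varphi\|_y=O(x^{-2}),\qquad
	\|Q\varphi\|_y=O(x^{-\frac52}),\\
	\|\varphi'\|_y^2+\langle\varphi,T_x\varphi\rangle_y=O(x^{-5}).
\end{gathered}
\end{equation}
The last relation says that the effective potential along the valley has no $x^{-2}$ term.

\begin{lem}\label{lem_valley}
There are $x_0$ and $C$ such that, for $\Psi\in C_0^\infty(\{x>x_0\})\otimes\C^2$,
$f=\langle\varphi,\Psi\rangle_y$ and $\Phi=\Psi-f\varphi$,
\begin{gather}
	\Big|\,q[f\varphi]-\int|f'|^2dx\Big|\le C\int x^{-5}|f|^2dx,\label{val_up}\\
	q[\Psi]\ge\int\Big((1-Cx^{-3})|f'|^2-Cx^{-5}|f|^2+\frac x2\|\Phi\|_y^2\Big)dx.\label{val_low}
\end{gather}
\end{lem}

\begin{proof}
Since $\langle\varphi,\varphi'\rangle_y=0$, \eqref{val_up} follows from \eqref{profile}.
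The operator $T^0=T_x+y\gamma_2$ has kernel spanned by $(\phi_x,0)$, and its next eigenvalue is $2x$.
From $|y|\le\frac18x^2y^2+2x^{-2}$ and $x^2y^2\le T^0+x$ we get
$T_x\ge\frac78T^0-\frac x8-2x^{-2}$. As $\|\varphi-(\phi_x,0)\|_y=O(x^{-3/2})$, it follows that
$T_x\ge x$ on $\varphi_x^\perp$ for large $x$. Hence $q[\Phi]\ge\int x\|\Phi\|_y^2dx$.
The cross term in $q[f\varphi+\Phi]$ is
$$
	2\operatorname{Re}\langle H(f\varphi),\Phi\rangle
	=2\operatorname{Re}\int\langle-2f'\varphi'-f\varphi''+fT_x\varphi,\Phi\rangle_y\,dx .
$$
By \eqref{profile} its modulus is at most
$\int(\frac x2\|\Phi\|_y^2+Cx^{-3}|f'|^2+Cx^{-5}|f|^2)dx$.
\end{proof}

\begin{lem}\label{lem_reduction}
There are $R_0$ and $C$ with the following property. If $R\ge R_0$, and $W=W(r)\ge0$ is bounded
and non-increasing with $W(R/2)\le R/8$, then
\begin{equation}\label{exterior}
	N_{r>R}(H-W)\le4\nu\big(R/4,\ W(x)+Cx^{-5}\big).
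\end{equation}
If $W(R/2)\le R/10$, then also
\begin{equation}\label{cut}
	N(H-W)\le N_{r<2R}(H-W-1)+4\nu\big(R/4,\ W(x)+CR^3x^{-5}\big).
\end{equation}
\end{lem}

\begin{proof}
Take a symmetric angular partition of unity $\chi_1,\dots,\chi_4$, with $\chi_1=1$ for $|\theta|\le\pi/6$
and $\chi_1$ supported in $|\theta|<\pi/3$. It suffices to treat the first piece, on which $x>R/2$.
The localization error is at most $Cx^{-2}$ and vanishes on $\supp\varphi$, so it costs at most
$C\int x^{-2}\|\Phi\|_y^2dx$. Moreover $W(r)\le W(x)\le x/4$.
The last term of \eqref{val_low} therefore absorbs all terms containing $\Phi$, and we are left with
$$
	\int_{R/2}^\infty\big((1-Cx^{-3})|f'|^2-w(x)|f|^2\big)dx,\qquad w=W+Cx^{-5}.
$$
Define $s(x)$ by $ds=(1-Cx^{-3})^{-1}dx$ and $s-x\to0$ at infinity. Then $R/4\le s\le x$, and
as $w$ is non-increasing, the form is at least $\int(|\partial_sf|^2-w(s)|f|^2)ds$.
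This proves \eqref{exterior}. For \eqref{cut}, first use a radial partition of unity on $R<r<2R$.
Its error is at most $CR^{-2}1_{r\le2R}$, which is below both $1$ and $C'R^3r^{-5}$.
\end{proof}

In the other direction we use the trial functions $f\varphi$ and their images in the other valleys,
which have disjoint supports. Since $\rho\ge x^{-\alpha}(1-\frac\alpha2(1+y^2)x^{-2})$, \eqref{val_up} gives
\begin{equation}\label{lower}
	N(H_\lambda)\ge4\nu\big(x_0,\ \lambda x^{-\alpha}(1-\alpha x^{-2})-Cx^{-5}\big).
\end{equation}

\section{Spectrum of $\tilde H$ for $\alpha\le2$}

\begin{thm}\label{thm_critical}
Let $\lambda>0$ and $\alpha\ge0$. Then $N(H_\lambda)<\infty$ if and only if either $\alpha>2$, or $\alpha=2$ and
$\lambda\le\frac14$. In particular, the essential spectrum of $\tilde H$ starts at $0$ for $\alpha<2$
and at $\frac14$ for $\alpha=2$. For fixed $\lambda\ge\frac14$,
\begin{equation}\label{pole}
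	\lim_{\alpha\downarrow2}\,(\alpha-2)N(H_\lambda)
	=\frac4\pi\Big(\sqrt{4\lambda-1}-\arctan\sqrt{4\lambda-1}\Big).
\end{equation}
\end{thm}

\begin{proof}
Apply \eqref{cut} with $R=\max(R_0,10\lambda)$ and $W(x)\le\lambda x^{-\alpha}$. The term from the disc
is bounded uniformly in $\alpha$. After the substitution $x=e^t$, $f=e^{t/2}u$, the one-dimensional
problems in \eqref{cut} and \eqref{lower} both take the form
$$
	-\partial_t^2+\tfrac14-\lambda e^{-(\alpha-2)t}\big(1+O(e^{-2t})\big)+O(e^{-3t})
$$
on a half-line. If $\alpha<2$, or if $\alpha=2$ and $\lambda>\frac14$, the potential is eventually below a negative constant, and the count is infinite.
In the other cases its negative part decays exponentially, and the count is finite by Bargmann's bound.

Now let $2<\alpha\le3$ and $\eta\in(0,\frac14)$. Add a Dirichlet condition at a point, independent of $\alpha$,
beyond which the error terms are below $\eta$. This changes the count by at most one, and the bounded interval contributes $O(1)$.
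In the variable $\tau=(\alpha-2)t$ the rest is a semiclassical problem with Planck constant $\alpha-2$.
By the one-dimensional Weyl law, and letting $\eta\to0$, the limit in \eqref{pole} is
$\frac4\pi\int_0^\infty(\lambda e^{-\tau}-\frac14)_+^{1/2}d\tau$, which has the stated value.
\end{proof}

We next look at zero energy. Let
$$
	\cD=\{\Psi:\ \jr^{-1}\Psi\in\cH,\ Q\Psi\in\cH\},\qquad \cK=\{Z\in\cD:\ QZ=0\},
$$
and put $g_R=g(r/R)$. For $\Psi\in\cD$ we have $\|[Q,g_R]\Psi\|\le C\|1_{r>R}\jr^{-1}\Psi\|\to0$.
By this and local ellipticity, $\cD$ is the form domain of $\tilde H$ for $\alpha=2$, and $\cK$ is the kernel.
Let $\cD^\perp$ be the orthogonal complement of $\cK$ in $\cD$ with respect to the weight $\jr^{-2}$.
Theorem \ref{thm_critical} gives a $\lambda_*>0$ such that
\begin{equation}\label{hardy}
	q[\Theta]\ge\lambda_*\|\jr^{-1}\Theta\|^2,\qquad\Theta\in\cD^\perp .
\end{equation}

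\begin{thm}\label{thm_kernel}
The map $Z\mapsto Z(0)$ is an isomorphism $\cK\to\C^2$.
The kernel of $\tilde H$ equals $\cK$ for $\alpha>1$ and is trivial for $0\le\alpha\le1$.
\end{thm}

\begin{proof}
We first prove injectivity, by a Perron-Frobenius argument. The space $\{Z\in\cK:Z(0)=0\}$ is invariant under
complex conjugation and under $Z\mapsto\gamma_1Z(x,-y)$. So it is enough to consider a real element $Z$ of it
with one component $u$ even in $y$ and the other one, $v$, odd. Form $Z^*$ by replacing $u$ by $|u|$
and $v$ by $\sgn(y)|v|$. The only term of the energy density that changes is $-2yuv$, which becomes $-2|yuv|$.
Hence $q[g_RZ^*]\le q[g_RZ]\to0$, and $QZ^*=0$. Thus $Z^*$ is smooth and
$$
	(-\Delta+x^2y^2\mp x)|u|=|y||v|\ge0 .
$$
Since $u(0)=0$, the strong maximum principle gives $u\equiv0$, and then $v\equiv0$. In particular $\dim\cK\le2$.

For existence, let $\Psi_1=(1-g(x/x_0))\varphi$ for $x>0$, extended by zero, and let $\Psi_2,\Psi_3,\Psi_4$ be its
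images in the other valleys. For $c\in\C^4$ put $\Psi_c=\sum c_j\Psi_j$. By \eqref{profile},
$\Psi_c\in\cD$ and $\jr Q\Psi_c\in\cH$. The conditions $\langle Q\Psi_c,Z\rangle=0$, $Z\in\cK$,
define a space of $c$ of dimension at least $2$. For such $c$, \eqref{hardy} gives
$|\langle Q\Psi_c,\Psi\rangle|\le C\|Q\Psi\|$ for all $\Psi\in\cD$. By the Riesz theorem there is a
$\Xi_c\in\cH$, linear in $c$, with $\langle Q\Psi_c,\Psi\rangle=\langle\Xi_c,Q\Psi\rangle$.
This means that $\Psi_c-\Xi_c\in\cK$. For $c\ne0$ this function belongs to $\cH_w$ exactly when $\Psi_c$ does,
that is, when $\alpha>1$. In particular it is non-zero. So $\dim\cK=2$, and all of $\cK$ is obtained in this way.

The cut-offs $g_R$ show that $\cK\cap\cH_w\subset\ker\tilde H$. For $\alpha\le2$ the reverse inclusion is clear.
For $\alpha>2$ it follows from $\dim\ker\tilde H\le N(H_{\lambda_*})\le N(H-\lambda_*\jr^{-2})=2$.
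\end{proof}

The case $\alpha=0$ is the theorem of \cite{GHH}. For $\alpha>1$ the weight thus produces zero-energy states which are not square-integrable, a possibility pointed out in \cite{Lundholm}.

\section{Eigenvalues of $\tilde H$ for $\alpha>2$}

Define
\begin{gather*}
	B(s)=\frac1{2\pi}\int_0^{2\pi}|\cos\theta\sin\theta|^{2s}d\theta=\frac{\Gamma(s+\frac12)}{4^s\sqrt\pi\,\Gamma(s+1)},\\
	a_\alpha=\frac{\alpha+4}{6(\alpha-2)}B\Big(\frac{\alpha-2}{\alpha+4}\Big),\qquad
	b_\alpha=\frac12B\Big(\frac\alpha{\alpha+4}\Big).
\end{gather*}

\begin{thm}\label{thm_main}
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that, for all $\lambda>0$ and $\alpha>2$,
$$
	2\le N(H_\lambda)\le2+\frac{C\lambda}{\alpha-2}.
$$
\item[(ii)] For each $\alpha_1>2$ there is a $C$ such that, for $\lambda\ge1$ and $2<\alpha\le\alpha_1$,
$$
	N(H_\lambda)=\frac\lambda{\alpha-2}-a_\alpha\lambda^{\frac6{\alpha+4}}+b_\alpha\lambda^{\frac4{\alpha+4}}+\cR_\alpha(\lambda),
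	\qquad|\cR_\alpha(\lambda)|\le\frac{C\sqrt\lambda}{\alpha-2}.
$$
\item[(iii)] If $\alpha\ne4$, then $\cR_\alpha(\lambda)=o(\sqrt\lambda)$ as $\lambda\to\infty$.
In contrast, $\cR_4(\lambda)/\sqrt\lambda$ has upper limit $1$ and lower limit $-1$.
More precisely, for fixed $\delta>0$ and integers $n\to\infty$,
$$
	\cR_4(\lambda)/\sqrt\lambda=2n-\sqrt\lambda+o(1)\qquad\text{if }\ |\sqrt\lambda-2n|\le1-\delta .
$$
\end{enumerate}
\end{thm}

\noindent
By (ii), the bound in (i) is optimal up to the value of $C$, which we do not determine.
The factor $(\alpha-2)^{-1}$ in the remainder is also optimal, by \eqref{pole}, because the sum of the three explicit terms
stays bounded as $\alpha\downarrow2$. The exponent $\alpha=4$ is exceptional because
$\rho\,(dx^2+dy^2)$ is then the metric of a round sphere.

Part (i) is proved in Section 5. For (ii), we cut off the valleys where only their lowest transversal mode
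is left (cp.\ \cite{Lundholm}), and analyze the rest on balls adapted to the width of the valleys.
Most of the error comes from a neighbourhood of the origin in which $x^2y^2$ is negligible.
There we separate variables to obtain (iii).

\subsection{Cartesian coordinates}

We use the local Weyl law in the following form. It is a special case of the main result of
Sobolev \cite{Sobolev}; see also Ivrii \cite{Ivrii}, to whom the multiscale method used below is due.

\begin{thm}\label{thm_local}
Let $0<h\le h_0$, let $V$ be real, smooth and bounded below, and let $A=-h^2\Delta+V$ in $L^2(\R^2)$, possibly with
Dirichlet or Neumann conditions on a circle which does not meet $\{r\le2\}$. For $\psi\in C_0^\infty(\{r<1\})$,
$$
	\Big|\tr\big(\psi\,1_{(-\infty,0)}(A)\big)-\frac1{4\pi h^2}\int\psi\,(-V)_+\Big|\le\frac Ch,
$$
where $C$ depends only on $h_0$ and on bounds for $V$, $\psi$ and their derivatives in $\{r<2\}$.
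\end{thm}

In this subsection constants depend only on $\alpha_1$. We may assume that $\lambda$ exceeds such a constant, since
(ii) then follows for smaller $\lambda\ge1$ from the monotonicity of $N(H_\lambda)$. Put
$$
	k=\sqrt{\lambda\rho},\qquad L=\lambda^{\frac1{\alpha+4}},\qquad R=4\lambda^{\frac1{\alpha+1}},\qquad
	\ell=\min\big(\jr,\ k/\jr\big).
$$
Introduce the scalar operators $A^\pm=-\Delta+V^\pm$, where
$$
	V^\pm=x^2y^2-k^2+U^\pm,\qquad U^+=\jr,\qquad U^-=\jr\big(1-3g(r/2R)\big).
$$
Both have discrete spectrum. The matrix part of the potential of $H$ has eigenvalues $\pm r$, and $k(R/2)^2\le R/16$.
So \eqref{cut} and Calogero's bound give
\begin{equation}\label{scalar}
	2N(A^+)\le N(H_\lambda)\le2N(A^-)+\frac{CL^3}{\alpha-2},
\end{equation}
where we used $\int_{R/4}^\infty\sqrt\lambda\,x^{-\alpha/2}dx=\frac2{\alpha-2}\lambda^{3/(2\alpha+2)}\le\frac2{\alpha-2}L^3$.
Note that $L^3=\lambda^{3/(\alpha+4)}\le\sqrt\lambda$.

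From now on we omit the sign $\pm$. Let $e=\sum|u_j|^2$, summed over orthonormal eigenfunctions of $A$ with negative eigenvalues.
For $r\le8R$ we have $\jr\le C_1k^2$. Set $M=(1+3C_1)^{1/2}$ and
$$
	G=\{r\le8R,\ |xy|\le2Mk\},\qquad\chi=1-g(r/4R)\,g(xy/Mk).
$$
Then $\chi=1$ outside $G$. On $\supp\chi$ either $r\ge4R$, or $r\le 4R$ and $|xy|\ge Mk$. In both cases
\begin{equation}\label{forbidden}
	V\ge\tfrac12\jr,\qquad\jr\ge L,\qquad\ell=k/\jr .
\end{equation}

The function $\ell$ is uniformly Lipschitz. Hence, for a small $c>0$, we can cover $G$ by balls
of radius $c\ell$ (evaluated at the centre) whose doubles have bounded overlap, and choose a subordinate partition of unity
with derivatives $O(\ell^{-|\beta|})$ \cite[Section 1.4]{Hormander}. On each doubled ball, $k$ and $\ell$ vary by bounded factors, and
$$
	|xy|\le Ck,\qquad|\nabla(xy)|=r\le k/\ell,\qquad1\le k/\ell^2,\qquad\jr\le Ck^2 .
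$$
It follows that $|\partial^\beta V|\le C_\beta k^2\ell^{-|\beta|}$, $|\partial^\beta\chi|\le C_\beta\ell^{-|\beta|}$, and that $k\ell$ is bounded below.
After rescaling a ball to unit size and dividing $A$ by $k^2$, Theorem \ref{thm_local} applies with $h=(ck\ell)^{-1}$.
Its error is $O(k\ell)$, which is comparable to the integral of $k/\ell$ over the ball.
The circle of radius $r$ meets $\{|xy|\le Ck\}$ in arcs of total length $O(\ell)$.
Summing over the balls, we find for each $\psi$ supported in $G$ with $|\partial^\beta\psi|\le C_\beta\ell^{-|\beta|}$ that
\begin{equation}\label{multiscale}
	\Big|\int\psi\Big(e-\frac1{4\pi}(-V)_+\Big)\Big|\le C\int_0^\infty k\,dr\le\frac{C\sqrt\lambda}{\alpha-2}.
\end{equation}

We apply this with $\psi=1-\chi^2$, and it remains to estimate $\int\chi^2e$.
Testing the eigenvalue equations with $\zeta^2u_j$ gives $\int V\zeta^2e\le\int|\nabla\zeta|^2e$.
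With $\zeta=\chi\jr^{-1/2}$ and \eqref{forbidden} we get
$$
	\frac12\int\chi^2e\le2\int\jr^{-1}|\nabla\chi|^2e+\frac1{2L^3}\int\chi^2e .
$$
The function $\psi=\jr^{-1}|\nabla\chi|^2$ is admissible in \eqref{multiscale}, since
$\jr^{-1}\ell^{-2}=\jr k^{-2}\le C_1$ on its support. Also $(-V)_+=0$ on $\supp\chi$. Therefore
\begin{equation}\label{weylA}
	N(A)=\int e=\frac1{4\pi}\int(-V)_++O\Big(\frac{\sqrt\lambda}{\alpha-2}\Big).
\end{equation}

Next we remove $U$. The difference of $(-V)_+$ and $(k^2-x^2y^2)_+$ is $O(\jr)$, and it vanishes unless
$|xy|\le2Mk$. (For $r>8R$ use $k^2\le\jr/2$.) By the bound on the arcs,
\begin{equation}\label{removeU}
	\Big|\int(-V)_+-\int(k^2-x^2y^2)_+\Big|\le C\int_0^\infty\min(\jr^2,k)\,dr\le\frac{CL^3}{\alpha-2}.
\end{equation}
Since $\int\rho=2\pi/(\alpha-2)$, a scaling by $L$ gives
\begin{gather*}
	\frac1{2\pi}\int(k^2-x^2y^2)_+=\frac\lambda{\alpha-2}-L^6J(L^{-2}),\\
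	J(\epsilon)=\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^\infty\min\big((\epsilon+r^2)^{-\frac\alpha2},Sr^4\big)\,r\,dr\,d\theta,
\end{gather*}
with $S=\cos^2\theta\sin^2\theta$. The two entries of the minimum agree when $\xi=\epsilon+r^2$ solves
$\sqrt S(\xi-\epsilon)=\xi^{-\alpha/4}$. This solution satisfies $\xi\ge1$ and $0\le\partial_\epsilon\xi\le1$, and
$\xi=S^{-2/(\alpha+4)}$ at $\epsilon=0$. We obtain
$$
	J(0)=\Big(\frac16+\frac1{\alpha-2}\Big)B\Big(\frac{\alpha-2}{\alpha+4}\Big)=a_\alpha,\qquad
	J'(\epsilon)=-\frac1{4\pi}\int_0^{2\pi}\xi^{-\frac\alpha2}d\theta .
$$
Thus $J'(0)=-b_\alpha$ and $|J''|\le\alpha/4$, so
\begin{equation}\label{volume}
	\frac1{2\pi}\int(k^2-x^2y^2)_+=\frac\lambda{\alpha-2}-a_\alpha L^6+b_\alpha L^4+O(L^2).
\end{equation}
Part (ii) follows from \eqref{scalar} and \eqref{weylA}--\eqref{volume}. \qed

\subsection{Polar coordinates}

Now fix $\alpha>2$. The errors in \eqref{scalar}, \eqref{removeU} and \eqref{volume} are $o(\sqrt\lambda)$,
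so only \eqref{weylA} has to be refined. Impose a Dirichlet or a Neumann condition on the circle $r=K:=L^{1/4}$.
This decouples $A$ into an inner and an outer part, and the two choices bound $N(A)$ from below and above.

Consider the outer part, with $e$ now denoting its density, and let $k_K=k(K)$. There $V\ge-Ck_K^2$.
The diagonal of the Dirichlet or Neumann heat kernel outside the disc is at most $C/t$ for $t\le K^2$
(by scaling and \cite[Theorem 2.4.4]{Davies}). Taking $t=k_K^{-2}$ gives $e\le Ck_K^2$.
So the layer cut out by $g(k_K(r-K))$ contributes $O(Kk_K)$ to both $\int e$ and $\int(-V)_+$.
On $r\ge K+k_K^{-1}$ we repeat the proof of \eqref{weylA} with $\ell$ replaced by $\min(\ell,r-K)$.
The product of $k$ with this length is still bounded below, and $\chi$ vanishes for $r\le2K$. The total error is at most
$$
	CKk_K+C\int_{K+1/k_K}^{2K}\frac{Kk_K}{r-K}\,dr+C\int_K^\infty k\,dr
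	\le C\sqrt\lambda\,K^{1-\frac\alpha2}\ln\lambda=o(\sqrt\lambda).
$$
Hence the outer part has $\frac1{4\pi}\int_{r>K}(-V)_++o(\sqrt\lambda)$ negative eigenvalues.

In the disc, $|x^2y^2+U|\le CK^{\alpha+4}\rho=C\lambda^{1/4}\rho$. So the inner part lies between the
radial operators $-\Delta-(\lambda\pm C\lambda^{1/4})\rho$, and
$\int_{r<K}(-V)_+=\lambda\int_{r<K}\rho+O(\lambda^{1/4})$.
Taking into account the factor $2$ in \eqref{scalar}, part (iii) is a consequence of the next lemma.
Its proof follows the classical reduction to a lattice point problem for surfaces of revolution \cite{CdV80}.

\begin{lem}\label{lem_radial}
Write the number of negative eigenvalues of $-\Delta-\lambda\rho$ in $\{r<K\}$, with Dirichlet or Neumann condition, as
$\frac\lambda{4\pi}\int_{r<K}\rho+E\sqrt\lambda$, and let $\lambda,K\to\infty$.
If $\alpha\ne4$, then $E\to0$. If $\alpha=4$, then $|E|\le\frac12+o(1)$, and
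$E=n-\frac12\sqrt\lambda+o(1)$ for $|\sqrt\lambda-2n|\le1-\delta$.
\end{lem}

\begin{proof}
Put $t=\ln r$, $h=\lambda^{-1/2}$ and $p(t)=e^{2t}(1+e^{2t})^{-\alpha/2}$. The number in question is
$\sum_{m\in\mathbb Z}n_m$, where $n_m$ counts the negative eigenvalues of $-\partial_t^2-w$ on $(-\infty,\ln K)$, with $w=\lambda p-m^2$.
Let $I_m=\frac1\pi\int_{-\infty}^{\ln K}w_+^{1/2}dt$.
By Poisson summation, $\sum_m(a^2-m^2)_+^{1/2}=\frac\pi2a^2+O(a^{1/2})$ for $a\ge1$, and this is trivial for $0<a<1$.
Hence $\sum I_m=\frac\lambda{4\pi}\int_{r<K}\rho+O(\lambda^{1/4})$, and
\begin{equation}\label{Esum}
	E=h\sum_m(n_m-I_m)+o(1).
\end{equation}
The function $(\ln p)'=2-\alpha e^{2t}/(1+e^{2t})$ decreases from $2$ to $2-\alpha$.
So the only critical point of $p$ is a maximum $\mu_0^2$, at which $(\ln p)''=-4(\alpha-2)/\alpha$.
Moreover $|p'|+|p''|\le Cp$, and $|p'|\ge cp$ on the two tails where $p\le\mu_0^2/2$.
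The terms with $h|m|\ge\mu_0$ in \eqref{Esum} vanish.

\emph{Small $m$.} We claim that $|n_m-I_m|\le C$ for $h|m|\le\mu_0/2$.
By Sturm's theorems we may replace $n_m$ by the number of zeros of a non-trivial real solution of $u''+wu=0$ on $(-\infty,\ln K)$.
Let $\bar m=\max(|m|,1)$, and consider the interval on which $w\ge\bar m^{4/3}$.
At distance $d$ from it we have $w\le e^{-cd}$ if $m=0$. If $m\ne0$, we have $w\le\bar m^{4/3}$, and $w\le0$ once $d\ge C\bar m^{-2/3}$.
So the complement of the interval contains $O(1)$ zeros, by Bargmann's bound, and contributes $O(1)$ to $I_m$.
On the interval, the Pr\"ufer angle $\vartheta$ of $w^{1/4}u$, taken in the variable $\int w^{1/2}dt$, satisfies
$$
	\frac{d\vartheta}{dt}=w^{\frac12}+w^{-\frac14}(w^{-\frac14})''\sin^2\vartheta,\qquad
	\big|w^{-\frac14}(w^{-\frac14})''\big|\le C(w+m^2)^2w^{-\frac52}.
$$
The integral of the last expression over $\{p\ge\mu_0^2/2\}$ is $O(h)$. On the tails $|w'|\ge c(w+m^2)$, so they contribute at most
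$C\int_{\bar m^{4/3}}^\infty(w+m^2)w^{-5/2}dw\le C$. This proves the claim.
The terms with $h|m|\le\epsilon$ thus contribute $O(\epsilon)+o(1)$ to $E$.

\emph{The other $m$.} Fix $\epsilon>0$ and put $F(\mu)=\frac1\pi\int_\R(p-\mu^2)_+^{1/2}dt$.
For $h|m|\ge\epsilon$ and large $K$ we have $I_m=F(hm)/h$.
The Bohr-Sommerfeld rule for a single non-degenerate well \cite{HR,CdV05} states that the eigenvalues
$-\mu_j^2$, $j=0,1,\dots$, of $-h^2\partial_t^2-p$ on $\R$ which lie below $-\epsilon^2/2$ satisfy
$F(\mu_j)=(j+\frac12)h+O(h^2)$, uniformly in $j$.
An IMS partition on a fixed interval to the right of the well, where $p\le\epsilon^2/4$, shows that the boundary condition at $\ln K$
changes these eigenvalues by $O(h^2)$. Consequently
\begin{equation}\label{BS}
	\lfloor I_m+\tfrac12-o(1)\rfloor\le n_m\le\lfloor I_m+\tfrac12+o(1)\rfloor,\qquad\epsilon\le h|m|<\mu_0 .
\end{equation}

If $\alpha=4$, then $p=(2\cosh t)^{-2}$, $\mu_0=\frac12$ and $F(\mu)=\frac12-|\mu|$, so $I_m=\frac12\sqrt\lambda-|m|$.
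There are $(1-2\epsilon)/h+O(1)$ terms in \eqref{BS}. Each has $|n_m-I_m|\le\frac12+o(1)$, and
$n_m-I_m=n-\frac12\sqrt\lambda$ if $|\sqrt\lambda-2n|\le1-\delta$. Let $\epsilon\to0$ to conclude.

For general $\alpha$, the function $F$ is analytic on $(0,\mu_0)$, and
$$
	\lim_{\mu\downarrow0}\frac{F(0)-F(\mu)}\mu=\frac12+\frac1{\alpha-2}=\frac\alpha{2(\alpha-2)},\qquad
	\lim_{\mu\uparrow\mu_0}\frac{F(\mu)}{\mu_0-\mu}=\Big(\frac\alpha{2(\alpha-2)}\Big)^{\frac12}.
$$
The first limit follows by substituting $z=\sqrt p/\mu$ on each tail and using
$\int_0^\infty(z-(z^2-1)_+^{1/2})\,dz/z=\pi/2$. The second follows from the quadratic approximation at the maximum.
For $\alpha\ne4$ the limits differ, so $F$ is not affine and $F''$ has isolated zeros.
Let $hm$ run through a compact interval on which $F''\ne0$. Van der Corput's second derivative test
\cite[Theorem 2.2]{GK} gives $\sum_me^{2\pi ijI_m}=O_j(h^{-1/2})$ for each integer $j\ne0$.
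By Weyl's criterion, the numbers $I_m$ in \eqref{BS} therefore become equidistributed modulo $1$.
The periodic function $\lfloor s+\frac12+\eta\rfloor-s$ has mean $\eta$, so these terms contribute $o(1)$ to \eqref{Esum}.
Letting $\epsilon\to0$ gives $E\to0$.
\end{proof}

\section{CLR bound for radial potentials}

For $-\Delta-W$ in the plane, bounds of CLR type for radial $W$ carry a logarithmic weight both at the origin and at infinity
\cite{CKMW}. For $H$, the Hardy inequality \eqref{hardy} removes the one at infinity. For $0<s\le1$ put
$$
	\omega_s(r)=1+\big|\ln\big(\min(r,1)/s\big)\big| .
$$

\begin{thm}\label{thm_CLR}
There is an absolute constant $C$ such that, for each bounded non-increasing $W=W(r)\ge0$ which is not zero almost everywhere, and each $0<s\le1$,
\begin{equation}\label{CLR}
	2\le N(H-W)\le2+C\int_{\R^2}W\omega_s .
\end{equation}
Moreover, $N(H-\lambda W)/\lambda\to\frac1{2\pi}\int_{\R^2}W\in(0,\infty]$ as $\lambda\to\infty$.
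\end{thm}

We start with a bound on annuli.

\begin{lem}\label{lem_annulus}
For $R\ge\frac12$ and constants $w\ge0$, we have $N_{R<r<4R}(H+R^{-2}-w)\le CR^2w$.
\end{lem}

\begin{proof}
If $w\le R^{-2}$, the left side is zero. If $R\ge R_0$ and $R^{-2}<w\le R/8$, then \eqref{exterior} with $W=w1_{r\le4R}$
and Calogero's bound give $C(1+R\sqrt w)\le C'R^2w$. In the remaining cases $w\ge cR$. Then we use
$H\ge-\Delta-4R$ on the annulus and count the Dirichlet eigenvalues of a square containing it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_CLR}]
For $0\ne Z\in\cK$ we have $q[g_RZ]\to0$, while $\int W|Z|^2>0$ because $Z(0)\ne0$. This gives the lower bound.

For the upper bound, let $\cM$ denote the mean over the circle $r=s$.
By Theorem \ref{thm_kernel} there is an $s_0>0$ such that $\cM:\cK\to\C^2$ has a uniformly bounded inverse for $s\le s_0$.
We may assume $s\le s_0$, since replacing a larger $s$ by $s_0$ changes $\omega_s$ by a bounded factor.
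Let $I=\int W\omega_s<\infty$. We shall find at most $2+CI$ linear conditions on $\Psi\in\cD$ which imply
$\int W|\Psi|^2\le q[\Psi]$. The first two are $\cM\Psi=0$.

Write $\Psi=Z+\Theta$ with $Z\in\cK$ and $\Theta\in\cD^\perp$, so that $q:=q[\Psi]=q[\Theta]$.
Put $\Xi=g(r)\Theta-\cM\Theta$. Then $\cM\Xi=0$, and by \eqref{hardy},
$$
	\|\nabla\Xi\|^2\le q[g\Theta]+2\|g\Theta\|^2\le Cq .
$$
In the unit disc $\Psi=\Xi+(Z-\cM Z)$. Hence $\int W|\Psi|^2\le2(X_1+X_2+X_3)$, where
$$
	X_1=\int_{r>1}W|\Theta|^2,\qquad X_2=\int_{r<1}W|\Xi|^2,\qquad
	X_3=\int_{r<1}W|Z-\cM Z|^2+\int_{r>1}W|Z|^2 .
$$
We show that $X_i\le q/6$ under at most $CI$ further conditions each.
By monotonicity, $\sum_{j\in\mathbb Z}4^jW(2^j)\le C\int W\le CI$.

For $X_1$, take a dyadic partition of unity, with $\chi_0$ supported in $r<1$ and $\chi_j$ in $R_j<r<4R_j$, where $R_j=2^{j-2}$ for $j\ge1$.
The IMS formula and \eqref{hardy} give
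$$
	\sum_{j\ge1}\big(q[\chi_j\Theta]+R_j^{-2}\|\chi_j\Theta\|^2\big)\le C_2q,\qquad\text{while}\qquad
	X_1\le\sum_{j\ge1}W(R_j)\|\chi_j\Theta\|^2 .
$$
Lemma \ref{lem_annulus} with $w=6C_2W(R_j)$ shows that $C\sum R_j^2W(R_j)\le CI$ conditions suffice.

For $X_2$, split $\Xi$ into its radial part and the rest, $\Xi_1$. Both $X_2$ and $\|\nabla\Xi\|^2$ split accordingly.
The radial part vanishes at $r=s$, so Bargmann's bound in the variable $\ln(r/s)$ shows that
$C\int_{r<1}W|\ln(r/s)|$ conditions suffice for it. The rest satisfies $\|\Xi_1/r\|\le\|\nabla\Xi_1\|$.
On an annulus $2^j<r<2^{j+1}$ with Neumann conditions, $-\Delta+4^{-j}-w$ has at most $C4^jw$ negative eigenvalues, by scaling.
Taking $w=CW(2^j)$ and summing over $j<0$, we need at most $CI$ conditions for $\Xi_1$.

For $X_3$, let $\Lambda=1+|\ln s|$. Integrating radially from $r=2$ gives
$|\cM\Theta|^2\le C\Lambda\|\nabla(g\Theta)\|^2\le C\Lambda q$.
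Since $\cM Z=-\cM\Theta$, we obtain $\|\jr^{-1}Z\|^2+\sup_{r\le1}|\nabla Z|^2\le C\Lambda q$. Therefore
$$
	X_3\le C\Lambda q\Big(\int_{r<1}W(r+s)^2+\sup_{r\ge1}r^2W(r)\Big)\le C_3Iq .
$$
In the last step we used that $\Lambda(r+s)^2\le C\omega_s$ for $r\le1$, that $\Lambda\le C\omega_s$ for $r\ge\frac12$, and that
$r^2W(r)$ is at most the integral of $W$ over the annulus with radii $r/2$ and $r$.
If $C_3I\le\frac16$, no condition is needed. Otherwise we impose $Z=0$, which amounts to $2\le12C_3I$ conditions.
This proves \eqref{CLR}.

It remains to find the limit. The Weyl law in Dirichlet discs shows that the lower limit is at least $\frac1{2\pi}\int W$.
Suppose that $\int W<\infty$, and split $W=W_1+W_2$ with $W_2=\min(W,W(K))$. For $0<\epsilon<1$,
$$
	N(H-\lambda W)\le N\Big(H-\frac{\lambda W_1}{1-\epsilon}\Big)+N\Big(H-\frac{\lambda W_2}\epsilon\Big).
$$
Since $W_1$ vanishes for $r\ge K$, we may use \eqref{cut} with a fixed $R>2K$. By the Weyl law in that disc, the first term is at most
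$\frac\lambda{2\pi(1-\epsilon)}\int W+o(\lambda)$. The second is at most $2+C\lambda\epsilon^{-1}\int W_2\omega_1$,
and this integral tends to zero as $K\to\infty$. Let $\lambda\to\infty$, $K\to\infty$ and $\epsilon\to0$, in this order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(i)]
Take $W=\lambda\rho$ in \eqref{CLR}. For $2<\alpha\le4$ let $s=1$. Then
$\int\rho\,\omega_1\le\frac{2\pi}{\alpha-2}+\frac\pi2\le\frac{3\pi}{\alpha-2}$.
For $\alpha\ge4$ let $s=2/\sqrt\alpha$. Then $\rho\le(1+r^2/s^2)^{-2}$ by Bernoulli's inequality, and
$\omega_s\le1+|\ln(r/s)|$. Hence $\int\rho\,\omega_s\le Cs^2\le4C/(\alpha-2)$.
\end{proof}

\end{document}
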